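\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\hp}{\hat{\partial}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof for fan-shock-fan interaction]
{A short proof of global existence for the interaction of fan-shock-fan
composite waves in a van der Waals gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Expansion into vacuum; van der Waals gas; composite wave;
post-sonic shock; characteristic coordinates; comparison principle.}

\begin{abstract}
A wedge of van der Waals gas, initially at rest, may expand into vacuum
through two planar fan-shock-fan composite waves. Lai proved that, for
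potential flow, the interaction of these waves has a global piecewise smooth
solution with a Lipschitz vacuum boundary. We give a short, self-contained
proof of this theorem under the same hypotheses. In characteristic
coordinates the whole flow behind the shocks solves one semilinear problem,
in which the sonic shocks and the centered waves are regular boundary data.
One linear comparison lemma then gives hyperbolicity, the sign of the
Jacobian, and the decay of the pseudo-velocity at the vacuum. No gradient
estimate in the self-similar plane is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A wedge of gas expanding into vacuum}
Two-dimensional potential flow is governed by
\begin{equation}\label{potential}
\rho_t+\operatorname{div}(\rho\nabla\Phi)=0,\qquad
\Phi_t+\tfrac12|\nabla\Phi|^2+h(\tau)=0,
\end{equation}
where $\rho=1/\tau$ is the density, $\nabla\Phi=(u,v)$ is the velocity, and
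the enthalpy $h$ is related to the pressure by $h'(\tau)=\tau p'(\tau)$. At
$t=0$ a gas at rest with $\tau=\tau_0$ fills the wedge $|y|<x\tan\theta$,
where $0<\theta<\pi/2$, and the rest of the plane is empty. We take the
van der Waals law
\[
p=\frac{\mathcal S}{(\tau-1)^{\gamma}}-\frac1{\tau^2},
\qquad \tau>1,\quad 1<\gamma<2,
\]
with a constant $\mathcal S>0$ for which the following holds.
\begin{description}
\item[(P)] $p'<0$ everywhere, and there are $1<\tau_1^i<\tau_2^i$ such that
$p''<0$ on $(\tau_1^i,\tau_2^i)$ and $p''>0$ outside $[\tau_1^i,\tau_2^i]$.
\end{description}

For an ideal gas the problem goes back to Suchkov \cite{Suc} and Levine
\cite{Levine}. Li \cite{Li} solved it in the hodograph plane. Li and Zheng
\cite{LZ} carried the solution back to the physical plane by means of
characteristic decompositions, a technique that originates in \cite{LZZ}.
Proofs that avoid the hodograph plane were given in \cite{CZ,LYZ}.

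Under (P), each side of the wedge emits a fan, a shock-fan wave, or a
fan-shock-fan wave, depending on $\tau_0$; see Wendroff \cite{Wen}. Lai
treated the first two cases in \cite{Lai1,Lai2,Lai6}. In the third case the
shocks enter the interaction region. Lai solved this case in \cite{Lai3},
and the main theorem of that paper is our subject. Its proof joins a Cauchy
problem and a centered wave problem in the hodograph plane to a
characteristic problem in the self-similar plane. The last of these is
continued to the vacuum by several weighted gradient estimates. Lai and Sheng
\cite{LS} follow the same plan for the fan-shock-fan interaction in a ramp
problem, and steady analogues are studied in \cite{Lai7}. We replace these
three problems by one and dispense with the gradient estimates.

\subsection{Self-similar potential flow}
Write $X=(\xi,\eta)=(x/t,y/t)$, $w=(u,v)$, $W=w-X$ and $q=|W|$. For
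self-similar flow, \eqref{potential} becomes
\begin{equation}\label{SE}
\operatorname{div}(\rho W)+2\rho=0,\qquad W=\nabla\varphi,\qquad
\tfrac12q^2+h+\varphi=0.
\end{equation}
Let $c=\tau\sqrt{-p'(\tau)}$ be the sound speed. The system is hyperbolic
where $q>c$. Its characteristics are the curves along which the normal
component of $W$ has length $c$.

\subsection{Sonic shocks}
On a shock let $N>0$ and $L$ be the normal and tangential components of $W$,
and mark the state behind the shock by a tilde. The Rankine--Hugoniot
conditions are
\begin{equation}\label{RH}
\tilde L=L,\qquad \frac{\tilde N}{\tilde\tau}=\frac N\tau=:m,\qquad
H_m(\tilde\tau)=H_m(\tau),\quad\text{where } H_m(s):=h(s)+\tfrac12m^2s^2.
\end{equation}
Our shocks have $\tau<\tilde\tau$. For them Liu's entropy condition
\cite{Liu}, in the form used in \cite{Lai3}, is equivalent to
\begin{equation}\label{entropy}
H_m(s)\ge H_m(\tau)\qquad\text{for }\tau<s<\tilde\tau .
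\end{equation}

\begin{prop}\label{sonic}
{\rm(i) (Double-sonic)} There are unique $\tau_1^e<\tau_2^e$ and $m_e>0$
such that
\[
-p'(\tau_1^e)=-p'(\tau_2^e)=m_e^2,\qquad
H_{m_e}(\tau_1^e)=H_{m_e}(\tau_2^e).
\]
They satisfy $\tau_1^e<\tau_1^i$ and $\tau_2^e>\tau_2^i$.

{\rm(ii) (Post-sonic)} Near $\tau_1^e$ there are smooth functions $m(\tau)$
and $\tilde\tau(\tau)$ with $-p'(\tilde\tau)=m^2$ and
$H_m(\tilde\tau)=H_m(\tau)$. At $\tau_1^e$ their values are $m_e$ and
$\tau_2^e$, and their derivatives vanish. Condition \eqref{entropy} holds
for $\tau\ge\tau_1^e$.
\end{prop}

\begin{proof}
We have $H_m'(s)=s(p'(s)+m^2)$. So $H_m$ is strictly monotone between
consecutive roots of $-p'=m^2$, and (i) requires three roots. There are three
exactly when $-p'(\tau_1^i)<m^2<-p'(\tau_2^i)$. The outer ones,
$\tau_-(m)<\tau_1^i$ and $\tau_+(m)>\tau_2^i$, are then strict local minima
of $H_m$. The function $H_m(\tau_+)-H_m(\tau_-)$ of $m$ has derivative
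$m(\tau_+^2-\tau_-^2)>0$. It is negative at the lower end of the range of
$m$, where $H_m'\le0$ on $[\tau_-,\tau_+]$, and positive at the upper end,
where $H_m'\ge0$ on $[\tau_-,\tau_+]$. This proves (i).

Put $\Psi(m,\tau)=H_m(\tau_+(m))-H_m(\tau)$. At $(m_e,\tau_1^e)$ we have
$\Psi=\Psi_\tau=0$ and $\Psi_m>0$. The implicit function theorem gives
$m(\tau)$ with $m'(\tau_1^e)=0$, and we set $\tilde\tau=\tau_+(m)$. For
$\tau\ge\tau_1^e$ close to $\tau_1^e$ we have $\Psi(m_e,\tau)\le0$. Hence
$m\ge m_e$ and $\tau_-(m)\le\tau<\tau_1^i$. Thus $H_m$ first increases and
then decreases on $[\tau,\tilde\tau]$, which gives \eqref{entropy}.
\end{proof}

\subsection{The composite waves and their interaction}
We use the thermodynamic variables
\[
r=\int_{\tau_2^e}^{\tau}\sqrt{-p'(s)}\,\dd s,\qquad
k=-\frac{\tau p''(\tau)}{2p'(\tau)},
\]
and regard functions of $\tau$ also as functions of $r$. Then
\begin{equation}\label{thermo}
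\dd h=-c\,\dd r,\qquad \dd\ln\tau=\frac{\dd r}{c},\qquad
\dd c=(1-k)\,\dd r .
\end{equation}
As $\tau\to\infty$ we have $c\to0$ and $k\to\frac{\gamma+1}2>1$, and $r$
tends to a finite limit $R$.

Let $1<\tau_0<\tau_1^e$. Put $r_0=r(\tau_0)$, $\eps=r(\tau_1^e)-r_0>0$,
$c_j^e=c(\tau_j^e)$, and
\[
\omega(\tau)=
\begin{cases}
r-r_0, & \tau_0\le\tau\le\tau_1^e\quad\text{(front fan)},\\
r+\eps+c_2^e-c_1^e, & \tau\ge\tau_2^e\quad\text{(rear fan)}.
\end{cases}
\]
Let $n_1=(\sin\theta,-\cos\theta)$ and $n_2=(\sin\theta,\cos\theta)$. The
two sides of the wedge emit the planar waves ${\it FSF}_j$, $j=1,2$, in which
the specific volume $\tau$ and the velocity $-\omega(\tau)n_j$ occupy the
line $X\cdot n_j=c(\tau)-\omega(\tau)$. The values $\tau_1^e$ and $\tau_2^e$
share one line, the double-sonic shock.

The waves meet at $\mathrm P=(c(\tau_0)\csc\theta,0)$. Let $\mathrm{PB}$ be
the characteristic from $\mathrm P$ that crosses the front fan of
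${\it FSF}_1$, with $\mathrm B$ on the shock. Let $\mathrm{BE}$ be the
characteristic from $\mathrm B$ that crosses the rear fan and ends at
$\mathrm E=-\omega(\infty)n_1$. (The existence of these arcs will be part of
the proof.) Let $\mathrm{PD}$ and $\mathrm{DF}$ be their mirror images in the
$\xi$-axis. The interaction region $\Sigma$ is the closed region bounded by
these four arcs and an unknown vacuum boundary $\mathrm{EF}$. In $\Sigma$ we
must solve \eqref{SE} with
\begin{equation}\label{BC}
(w,\tau)={\it FSF}_1\ \text{ on }\mathrm{PB}\cup\mathrm{BE},\qquad
(w,\tau)={\it FSF}_2\ \text{ on }\mathrm{PD}\cup\mathrm{DF}.
\end{equation}

A \emph{piecewise smooth solution} is a bounded pair $(w,\rho)$ that solves
\eqref{SE} classically in the interior of $\Sigma$ away from finitely many
arcs. Some of these arcs are shocks, along which the one-sided limits satisfy
\eqref{RH} and \eqref{entropy}. Off the shocks the pair is continuous up to
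$\partial\Sigma$.

\subsection{Main theorem}
The following constants and hypotheses are those of \cite{Lai3}. Define
$q_*>0$ and $\sigma_*\in(0,\pi/2)$ by
\begin{equation}\label{star}
q_*(\cos\sigma_*,-\sin\sigma_*)=(c_1^e\csc\theta,0)+(c_2^e-c_1^e)\,n_1 .
\end{equation}
The relation $\frac12q^2+h(\tau)=\frac12q_*^2+h(\tau_2^e)$ makes
$\tau\in[\tau_2^e,\infty)$, and hence $c$, a function of
$q\in[q_*,q_{\rm lim})$. Put
\[
\nu(q)=\int_{q_*}^{q}\frac{\sqrt{q^2-c^2}}{qc}\,\dd q,\qquad
\sigma_\infty=\nu(q_{\rm lim}).
\]
When $\sigma_*<\sigma_\infty$, let $A_d$ be the value of $\arcsin(c/q)$ at
the root of $\nu(q)=\sigma_*$. Finally, put
\[
\varpi=-\frac{4p'+\tau p''}{\tau p''}=\frac2k-1,\qquad
\bar A=\arctan\sqrt\varpi,\qquad\text{so that}\quad k=2\cos^2\bar A .
\]
We assume:
\begin{description}
\item[(A1)] $\varpi>0$ and $\varpi'\le0$ on $[\tau_2^e,\infty)$;
\item[(A2)] $\theta+2\sigma_*<\frac\pi2$;
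\item[(A3)] $A_d$ is defined, and
$\frac\pi2+\min\{A_d,\theta\}>2\bar A(\tau_2^e)$.
\end{description}

\begin{thm}[Lai \cite{Lai3}]\label{main}
Assume {\rm(A1)--(A3)}. If $\tau_1^e-\tau_0>0$ is small enough, then problem
\eqref{SE}, \eqref{BC} has a piecewise smooth solution in $\Sigma$. The
vacuum boundary $\mathrm{EF}$ is a graph $\xi=\mathcal V(\eta)$,
$\eta_{\mathrm F}\le\eta\le\eta_{\mathrm E}$, with
\[
|\mathcal V(\eta_1)-\mathcal V(\eta_2)|\le
\sqrt{\frac{\gamma+1}{3-\gamma}}\;|\eta_1-\eta_2| .
\]
The density is positive on $\Sigma\setminus\mathrm{EF}$ and zero on
$\mathrm{EF}$.
\end{thm}

\subsection{Overview}
We treat both $X$ and $w$ as functions of two characteristic parameters
$(a,b)$, and invert $X$ behind the shocks only at the end. Section 2 derives
the equations and a comparison lemma. Section 3 carries out the following
steps.

\smallskip\noindent
{\it Step 1.} The front fans interact in a local Goursat problem. The shocks
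from $\mathrm B$ and $\mathrm D$ are integral curves of explicit direction
fields and meet at a point $\mathrm G$. The one inequality we need along them
is checked at a single point.

\smallskip\noindent
{\it Step 2.} The rear fans, the shocks, and two centered waves at
$\mathrm G$ supply data on one broken line in the $(a,b)$-plane. We solve
this problem up to $r=R$. The comparison lemma bounds the characteristic
angles and fixes the signs of the two factors $Z_\pm$ of the Jacobian of $X$.

\smallskip\noindent
{\it Step 3.} The same lemma bounds $Z_\pm$ below near the vacuum.
Bernoulli's law then forces $q\to0$, which identifies the vacuum boundary.

\smallskip\noindent
{\it Step 4.} We show that $X$ is one-to-one by changing one coordinate at a
time: $(r,v)\to(\xi,v)\to(\xi,\eta)$.

\smallskip
Several ingredients are borrowed, although we prove all that we use apart
from classical Picard theory. The wave pattern, the observation that a
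post-sonic shock gives regular Cauchy data in the hodograph plane, and the
density-dependent invariant square for the angles are taken from
\cite{Lai3}. The equations for the angles, the linear system for $Z_\pm$,
and its use to control the Jacobian are due to Li and Zheng \cite{LZ} for
ideal gases and appear in \cite{Lai3} for general pressure laws.
Characteristic parameters and Prandtl--Meyer waves are classical \cite{CF}.
Our contribution is the reduction to one problem and one comparison lemma in
Step 2, together with the arguments of Steps 3 and 4.

\section{Hodograph equations in characteristic coordinates}

\subsection{Characteristic angles and directions}
We describe a supersonic state by $r$ and two angles $\alpha,\beta$, through
\[
A=\frac{\alpha+\beta}2\in\Big(0,\frac\pi2\Big),\qquad
\sigma=\frac{\alpha-\beta}2,\qquad q=\frac c{\sin A},\qquad
W=q(\cos\sigma,\sin\sigma).
\]
The directions of the $C_\pm$ characteristics, and of their images in the
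$w$-plane, are
\[
\ell_+=(\cos\alpha,\sin\alpha),\quad \ell_-=(\cos\beta,-\sin\beta),\qquad
e_+=(\sin\beta,\cos\beta),\quad e_-=(\sin\alpha,-\cos\alpha).
\]
Thus $\beta$ is measured clockwise. We have $\dd e_+=\ell_-\dd\beta$,
$\dd e_-=\ell_+\dd\alpha$, and
\begin{equation}\label{frame}
\begin{gathered}
W\cdot e_\pm=c,\qquad W\cdot\ell_\pm=c\cot A,\qquad
e_\pm\cdot\ell_\mp=0,\qquad e_\pm\cdot\ell_\pm=\sin2A,\\
e_+\cdot e_-=-\cos2A,\qquad \ell_+-\ell_-=(e_+-e_-)\tan A .
\end{gathered}
\end{equation}

\subsection{The semilinear system}
Consider, for functions of $(a,b)$, the system
\begin{equation}\label{sys}
\alpha_a=f\,r_a,\qquad \beta_b=f\,r_b,\qquad r_{ab}=f\tan A\;r_ar_b,
\qquad f:=\frac{\sin2A-k\tan A}{c}.
\end{equation}
In this section, solutions are smooth and have $r_a,r_b>0$ and $0<A<\pi/2$.
Put
\[
\hp_+=\frac1{r_a}\partial_a,\qquad \hp_-=\frac1{r_b}\partial_b,\qquad
Z_+=\hp_+\beta+\frac{k\tan A}c,\qquad Z_-=\hp_-\alpha+\frac{k\tan A}c .
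\]
So $\hp_+$ and $\hp_-$ are $\dd/\dd r$ along horizontal and vertical lines,
respectively.

\begin{prop}\label{flow}
For a solution of \eqref{sys} the form $e_+r_a\,\dd a+e_-r_b\,\dd b$ is
closed. Let $w$ be a primitive and let $X=w-W$. Then
\begin{gather}
W\cdot\dd w=c\,\dd r,\qquad W\cdot\dd X=-\dd\big(\tfrac12q^2+h\big),
\label{bern}\\
\hp_\pm X=\frac{q^2}{2c}\,Z_\pm\,\ell_\pm,\label{dX}\\
\hp_\pm q=\sin A-\frac{q^2\cos A}{2c}\,Z_\pm .\label{dq}
\end{gather}
Where $Z_+Z_-\neq0$, the map $X$ is a local diffeomorphism, and $(w,\tau)$
as a function of $X$ solves \eqref{SE}.
\end{prop}

\begin{proof}
By \eqref{sys} and the last identity of \eqref{frame},
\[
(e_+r_a)_b-(e_-r_b)_a=r_{ab}(e_+-e_-)-f\,r_ar_b(\ell_+-\ell_-)=0 .
\]
Since $\hp_\pm w=e_\pm$, we get $W\cdot\dd w=c\,\dd r=-\dd h$, and
\eqref{bern} follows. Now apply $\hp_+$ to the identities
$(w-X)\cdot e_\pm=c$. This gives
\begin{align*}
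e_-\cdot\hp_+X&=-\cos2A-(1-k)+cf\cot A=0,\\
e_+\cdot\hp_+X&=k+c\cot A\,\hp_+\beta=cZ_+\cot A .
\end{align*}
These equations and their analogues for $\hp_-$ are \eqref{dX}. Inserting
\eqref{dX} in the second identity of \eqref{bern} gives \eqref{dq}.

Where $Z_+Z_-\ne0$, the matrix $M=\partial w/\partial X$ sends $\hp_\pm X$
to $e_\pm$, so
\begin{equation}\label{grad}
M=\frac{\tan A}{c}\Big(\frac{e_+\otimes e_+}{Z_+}
+\frac{e_-\otimes e_-}{Z_-}\Big),\qquad
W\cdot MW=c^2\operatorname{tr}M .
\end{equation}
By \eqref{bern}, $W=\nabla\varphi$ with $\varphi=-\frac12q^2-h$. By
\eqref{thermo} and \eqref{bern}, $\nabla\rho=-\rho c^{-2}MW$. Hence
$\operatorname{div}(\rho W)+2\rho
=\rho(\operatorname{tr}M-c^{-2}W\cdot MW)=0$.
\end{proof}

We use the following classical result, proved by Picard iteration; see
\cite[Chapter V]{CH}. Consider a system $U_a=\mathcal F(U,V)$,
$V_b=\mathcal G(U,V)$ with smooth, compactly supported right sides. Prescribe
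smooth data in one of two ways:
\begin{itemize}
\item (Goursat) $U$ on the left side and $V$ on the bottom side of a
rectangle;
\item (Cauchy) $U$ and $V$ on the hypotenuse of a triangle
$\{a\le a_1,\ b\le b_1,\ a+b\ge s_1\}$.
\end{itemize}
Then there is a unique smooth solution on the closed rectangle or triangle,
and it depends smoothly on parameters in the data. By truncation, general
smooth right sides are allowed if the rectangle is small, or if the solution
is known a priori to stay in a compact subset of their domain.

System \eqref{sys} has this form with $U=(r,\alpha,r_b)$ and
$V=(\beta,r_a)$. Indeed, the difference between $\partial_br$ and the third
component of $U$ is independent of $a$, so it vanishes if it does so in the
data. Goursat data for \eqref{sys} therefore consist of $r$ on both sides,
$\alpha$ on the left side, and $\beta$ on the bottom side. Cauchy data
consist of $r,r_a,r_b,\alpha,\beta$, with $\dd r=r_a\dd a+r_b\dd b$ along
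the hypotenuse.

\subsection{Characteristic decomposition and comparison}

\begin{prop}
Every solution of \eqref{sys} satisfies
\begin{equation}\label{dZ}
c\cos^2\!A\;\hp_\pm Z_\mp=\frac k2\,(Z_\pm-Z_\mp)
+\big(\cos^22A+(k-1)\sin^2A\big)Z_\mp .
\end{equation}
\end{prop}

\begin{proof}
Write $f=g-j$ with $g=c^{-1}\sin2A$ and $j=c^{-1}k\tan A$. Then
\[
2\hp_\pm A=Z_\pm+g-2j,\qquad (\hp_+-\hp_-)\alpha=g-Z_-,\qquad
[\hp_+,\hp_-]=f\tan A\,(\hp_+-\hp_-),
\]
where the last identity comes from the equation for $r_{ab}$. Hence
\[
\hp_+Z_-=(\hp_+-\hp_-)j+\hp_-g+f\tan A\,(g-Z_-).
\]
Using \eqref{thermo} we obtain
\[
c\,\hp_+Z_-=\frac{k(Z_+-Z_-)}{2\cos^2A}+(Z_-+g-2j)\cos2A-(1-k)g
+(2\sin^2A-k\tan^2A)(g-Z_-).
\]
The terms free of $Z_\pm$ cancel, because $2j\cos2A=kg(1-\tan^2A)$. Apart
from the first fraction, the coefficient of $Z_-$ is
$1-4\sin^2A+k\tan^2A$. Its product with $\cos^2A$ is
$\cos^22A+(k-1)\sin^2A$. The other equation follows by exchanging
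$(a,\alpha)$ and $(b,\beta)$.
\end{proof}

\begin{lem}[Comparison]\label{comp}
Let $K$ be a compact set whose horizontal and vertical sections are
segments. Let $r$ be continuous and piecewise smooth on $K$ with
$r_a,r_b>0$. Let $y_\pm$ be bounded, with $y_-$ absolutely continuous on
horizontal sections and $y_+$ on vertical sections, and suppose that
\[
\hp_\pm y_\mp\ge\kappa_1y_\pm+\kappa_2y_\mp
\]
with bounded $\kappa_1,\kappa_2$ and $\kappa_1\ge0$. If $y_-\ge0$ at the
left ends of the horizontal sections and $y_+\ge0$ at the lower ends of the
vertical sections, then $y_\pm\ge0$ on $K$.
\end{lem}

\begin{proof}
Let $d(s)$ be the supremum of the negative parts of $y_\pm$ on
$K\cap\{r\le s\}$. Multiply each inequality by $\exp(-\int\kappa_2\,\dd r)$
and integrate along the corresponding section. This gives
$d(s)\le C\int_{\min r}^sd(s')\,\dd s'$, so $d=0$ by Gronwall's inequality.
\end{proof}

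\section{Interaction of the composite waves}

System \eqref{SE} is invariant under $(X,w)\mapsto(-X,-w)$. We apply this
half-turn throughout the section and keep the names of all points. Then
$\mathrm P=(-c(\tau_0)\csc\theta,0)$, $\mathrm E=\omega(\infty)n_1$, and
${\it FSF}_1$ is given by
\begin{equation}\label{fan}
w=\omega(\tau)\,n_1,\qquad W\cdot n_1=c .
\end{equation}
Note that $e_-=n_1$ when $\alpha=\theta$. By \emph{symmetry} we mean the
exchange $(a,b,\alpha,\beta,v,\eta)\mapsto(b,a,\beta,\alpha,-v,-\eta)$, which
preserves the equations of Section 2 and interchanges $Z_+$ and $Z_-$.

\subsection{Interaction of the front fans}
Prescribe $r=r_0+a+b$ on the two coordinate axes, $\alpha=\theta$ on $a=0$,
$\beta=\theta$ on $b=0$, and $w(0,0)=0$.

\begin{lem}\label{front}
There is $\delta>0$ such that, for $\tau_0$ near $\tau_1^e$, this Goursat
problem has a solution on $[0,\delta]^2$ that is smooth in $(a,b,\tau_0)$.
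The map $X$ is a diffeomorphism onto its image, and $\eta$ has the sign of
$a-b$. The segments $\{0\}\times[0,\eps]$ and $[0,\eps]\times\{0\}$ are
mapped onto $\mathrm{PB}$ and $\mathrm{PD}$, where \eqref{BC} holds.
\end{lem}

\begin{proof}
A solution exists on a small square independent of $\tau_0$, and it is
symmetric by uniqueness. At the origin $X=\mathrm P$, $\alpha=\beta=\theta$
and $Z_\pm=c^{-1}k\tan\theta>0$. So for small $\delta$, \eqref{dX} gives
$\xi_a,\xi_b,\eta_a>0>\eta_b$. Along any segment in the square either $\xi$
or $\eta$ is then strictly monotone, and $X$ is one-to-one. By symmetry
$\eta=0$ on the diagonal, which gives the sign of $\eta$. On $a=0$ we have
$\hp_-w=e_-=n_1$. Hence \eqref{fan} holds for $b\le\eps$, and $X$ moves in
the $C_-$ direction by \eqref{dX}.
\end{proof}

\subsection{The post-sonic shocks}

\begin{lem}\label{shock}
For small $\eps$ there is a smooth shock from $\mathrm B$ to a point
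$\mathrm G$ of the $\xi$-axis, with front states given by Lemma
\ref{front}, that satisfies \eqref{RH} and \eqref{entropy}. Its back states
have the following properties.
\begin{enumerate}
\item[(i)] The unit tangent of the shock is $\tilde\ell_+$. At $\mathrm B$
we have $\tilde r=0$, $\tilde\alpha=\theta$ and
$\tilde w=\omega(\tau_2^e)n_1$.
\item[(ii)] $(\tilde r,\tilde\alpha,\tilde\beta,\tilde q)\to
(0,\theta,\theta+2\sigma_*,q_*)$ uniformly as $\eps\to0$.
\item[(iii)] The derivatives with respect to arc length satisfy
\[
\partial_s\tilde w=\mu_+\tilde e_+-\mu_-\tilde e_-,\qquad
\partial_s\tilde r=\mu_+-\mu_-,\qquad\text{with }\mu_\pm>0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
{\bf 1.} Let $O$ be the point $(a,b,\tau_0)=(0,0,\tau_1^e)$. With $m(\tau)$
and $\tilde\tau(\tau)$ from Proposition \ref{sonic}, define near $O$ the
smooth functions
\[
\chi=\sigma+\arcsin\frac{\tau m}{q},\qquad \ell=(\cos\chi,\sin\chi),\qquad
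n=(\sin\chi,-\cos\chi).
\]
Then $W=L\ell+\tau m\,n$ with $L>0$. Since $\tilde c=\tilde\tau m$, the state
\[
\tilde W=L\ell+\tilde c\,n,\qquad \tilde w=X+\tilde W
\]
satisfies \eqref{RH} across any curve with tangent $\ell$. Its angles are
$\tilde\alpha=\chi$ and $\tilde A=\arctan(\tilde c/L)$. Where
$\tau=\tau_1^e$ we have $\chi=\alpha$ and $\tilde W=W+(c_2^e-c_1^e)e_-$. This
gives the values at $\mathrm B$ in (i). By \eqref{star} it also shows that
the values at $O$ are the limits in (ii).

Let $\partial_s$ be the vector field on the square with $\partial_sX=\ell$.
At $O$ it is a positive multiple of $\partial_a$. Near $O$ we therefore have
$\partial_sr>0$, and the integral curves satisfy $|\dd b/\dd a|\le\frac12$.
The curve from $(0,\eps)$ reaches the diagonal at some $a\le2\eps$. We take
its image under $X$ as the shock $\mathrm{BG}$. Along it $\tau\ge\tau_1^e$,
so \eqref{entropy} holds. The curve shrinks to $O$ as $\eps\to0$, so (ii)
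holds.

\smallskip\noindent
{\bf 2.} Define the smooth functions $\mu_\pm$ near $O$ by the first
equation in (iii). By \eqref{RH} and \eqref{bern},
\[
\partial_s\big(\tfrac12\tilde q^2+\tilde h\big)
=\partial_s\big(\tfrac12q^2+h\big)=-L=-\tilde W\cdot\partial_sX .
\]
This says that $\tilde W\cdot\partial_s\tilde w=\tilde c\,\partial_s\tilde r$,
which is the second equation in (iii).

By continuity it remains to check that $\mu_\pm>0$ at $O$. There
$\partial_sm=\partial_s\tilde\tau=0$, so $\mu_+=\mu_-=:\mu$. Also
$m\,\partial_s\tau=\partial_sr$, $\partial_sw=e_+\partial_sr$ and
$n=e_-=\tilde e_-$. Differentiate the identity
$\tilde w-w=m(\tilde\tau-\tau)n$ and take the scalar product with the unit
vector $n$. By \eqref{frame},
\[
-\mu(1+\cos2\tilde A)+\cos2\theta\,\partial_sr=-\partial_sr .
\]
Hence $\mu\cos^2\tilde A=\cos^2\theta\,\partial_sr>0$.
\end{proof}

Let $\mathrm{DG}$ be the mirror image of $\mathrm{BG}$. Since $\xi$ increases
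along $\mathrm{PB}$ and $\mathrm{BG}$, their union is a graph $\eta=-Y(\xi)$
over $[\xi_{\mathrm P},\xi_{\mathrm G}]$, with $Y>0$ except at the ends. Lemma
\ref{front} provides the solution on the region ahead of the shocks,
\[
\Sigma_1=\{\xi_{\mathrm P}\le\xi\le\xi_{\mathrm G},\ |\eta|\le Y(\xi)\}.
\]

\subsection{The centered waves}
Mark the back state of $\mathrm{BG}$ at $\mathrm G$ by the subscript $g$. We
turn it into the direction of the axis by a Prandtl--Meyer wave.

\begin{lem}\label{PM}
For small $\eps$ there are $r_m\in(r_g,R)$ and a solution of
\begin{equation}\label{pm}
\frac{\dd\alpha}{\dd r}=f,\qquad \frac{\dd\beta}{\dd r}=-\frac{k\tan A}c,
\qquad (\alpha,\beta)(r_g)=(\alpha_g,\beta_g)
\end{equation}
on $[r_g,r_m]$ with $\alpha(r_m)=\beta(r_m)=:A_m$. It satisfies
$A_m\le\beta\le\beta_g$ and $0<A\le\beta_g$. As $\eps\to0$ we have
$A_m\to A_d$, and $r_m$ tends to a positive limit.
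\end{lem}

\begin{proof}
For small $\eps$ we have $k>0$ on $[r_g,R)$. Define $q$ there by
$q\,\dd q=c\,\dd r$ and $q(r_g)=q_g$. At a first zero of $q-c$ its derivative
would be $k>0$, which is impossible. So $q>c$, and we may put
\[
A=\arcsin\frac cq,\qquad \sigma=\sigma_g+\int_{r_g}^r\frac{\cos A}{q}\,\dd r
=\sigma_g+\int_{q_g}^q\frac{\sqrt{q^2-c^2}}{qc}\,\dd q .
\]
Then $c\,\dd A/\dd r=(\cos^2A-k)\tan A$ and
$c\,\dd\sigma/\dd r=\sin A\cos A$. Hence $\alpha=A+\sigma$ and
$\beta=A-\sigma$ solve \eqref{pm}. By Lemma \ref{shock},
$(r_g,q_g,\sigma_g)\to(0,q_*,-\sigma_*)$. For the limiting data,
$\sigma=\nu(q)-\sigma_*$ has a simple zero in $(0,R)$, at which $A=A_d$. So
for small $\eps$ the function $\sigma$ has a nearby zero $r_m$. On
$[r_g,r_m]$ the angle $\beta$ decreases and $\sigma\le0$, which gives the
inequalities.
\end{proof}

\subsection{The flow behind the shocks}
In a new copy of the $(a,b)$-plane let
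\[
Q=\{a\ge0,\ b\ge0,\ a+b\ge3,\ \max(a,b)\ge2\};
\]
see Figure \ref{fig}. Its boundary consists of the three sides $\Lambda_j$
listed below and their mirror images $\Lambda_j^*$ in the diagonal. We
prescribe the following data on $\Lambda_j$, and the symmetric data on
$\Lambda_j^*$.
\begin{itemize}
\item On $\Lambda_1=\{0\}\times[3,\infty)$ (rear fan): $r=b-3$ and
$\alpha=\theta$.
\item On $\Lambda_2=\{(a,3-a):0\le a\le1\}$ (shock):
$(r,\alpha,\beta,r_a,r_b)
=(\tilde r,\tilde\alpha,\tilde\beta,\lambda\mu_+,\lambda\mu_-)$. Here
$\lambda$ is the length of $\mathrm{BG}$, and the right side is evaluated at
arc length $\lambda a$ from $\mathrm B$.
\item On $\Lambda_3=[1,2]\times\{2\}$ (centered wave):
$r=r_g+(a-1)(r_m-r_g)$, and $\beta$ is the function of $r$ in Lemma
\ref{PM}.
\end{itemize}
By Lemma \ref{shock}(iii), the data on $\Lambda_2$ are consistent Cauchy
data.

\begin{figure}[htbp]
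\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!15] (0,4.2)--(0,3)--(1,2)--(2,2)--(2,1)--(3,0)--(4.2,0)
  --(4.2,4.2)--cycle;
\draw[dashed] (1,2)--(1,4.2) (2,2)--(2,4.2) (3,0)--(3,4.2)
  (2,1)--(4.2,1) (2,2)--(4.2,2) (0,3)--(4.2,3);
\draw[thick] (0,4.2)--(0,3)--(1,2)--(2,2)--(2,1)--(3,0)--(4.2,0);
\node[left] at (0,3.6) {\footnotesize$\Lambda_1$};
\node[left] at (0.5,2.4) {\footnotesize$\Lambda_2$};
\node[below] at (1.3,2) {\footnotesize$\Lambda_3$};
\node[left] at (2.05,1.25) {\footnotesize$\Lambda_3^*$};
\node[left] at (2.5,0.4) {\footnotesize$\Lambda_2^*$};
\node[below] at (3.6,0) {\footnotesize$\Lambda_1^*$};
\end{tikzpicture}
\caption{\footnotesize The domain $Q$ and its cells. The map $X$ sends
$\Lambda_1\cap\{r<R\}$ to the characteristic $\mathrm{BE}$, $\Lambda_2$ to
the shock $\mathrm{BG}$, and $\Lambda_3$ to the point $\mathrm G$.}
\label{fig}
\end{figure}

The lines $a=1,2,3$ and $b=1,2,3$ cut $Q$ into two triangles and ten
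rectangles, some unbounded, which we call cells. We look for a symmetric
solution of \eqref{sys} that is continuous, and smooth on each closed cell.
Then $Z_-$ is continuous across vertical edges and $Z_+$ across horizontal
edges. On the remaining edges, statements about $Z_\pm$ refer to their
one-sided limits. The primitive $w$ is continuous, and we normalize it by
$w(0,3)=\tilde w(\mathrm B)$.

Any such solution has
\begin{equation}\label{Zdata}
Z_-=\frac{k\tan A}{c}\ \text{ on }\Lambda_1,\qquad
Z_+>0=Z_-\ \text{ on }\Lambda_2,\qquad Z_+=0\ \text{ on }\Lambda_3 .
\end{equation}
The first relation holds because $\alpha$ is constant on $\Lambda_1$, and
\eqref{fan} holds there for the same reason. On $\Lambda_2$, Lemma
\ref{shock}(iii) gives $w=\tilde w$, so $X$ traces the shock. Hence
$r_a\hp_+X-r_b\hp_-X=\lambda\ell_+$, and \eqref{dX} gives the second
relation. On $\Lambda_3$, the equation $\hp_+\alpha=f$ forces $\alpha$ to be
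the function in Lemma \ref{PM}, which gives the third. It follows that
$X=\mathrm G$ on $\Lambda_3$. In particular $v(2,2)=0$, so $w$ and $X$ are
symmetric as well.

We next set up the bounds for the angles. By (A2) and (A3) we can fix
$\psi_0<\pi/2$, independent of $\eps$, with
\begin{equation}\label{psi0}
\theta+2\sigma_*<\psi_0,\qquad
2\bar A(\tau_2^e)-\psi_0<\min\{\theta,A_d\}.
\end{equation}
Let $r_\flat=\min_{\Lambda_2}r$. It tends to $0$ with $\eps$, so for small
$\eps$ we have $0<k<2$ on $[r_\flat,R)$. On this interval put
\[
\psi(r)=\psi_0-2\int_r^R\max\Big\{\frac{\dd\bar A}{\dd r},0\Big\}\,\dd r .
\]
Both $\psi$ and $\psi-2\bar A$ are nondecreasing, and $\psi=\psi_0$ for
$r\ge0$ by (A1). The correction is needed only for $r<0$, which (A1) does not
cover.

\begin{lem}[Global existence]\label{global}
For small $\eps$ the problem above has a solution on a relatively open set
$\Omega\subset Q$, with $r<R$, $r_a,r_b>0$ and $A>0$. The set $\Omega$
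contains all points of $\partial Q$ at which the prescribed $r$ is less than
$R$. With each point it contains all points of $Q$ below it or to its left.
The sets $\{r\le s\}$, $s<R$, are compact. On $\Omega$,
\begin{equation}\label{est}
2\bar A-\psi\le\alpha,\beta\le\psi,\qquad Z_\pm\ge0,\qquad
q\le C_0:=\max_{\Lambda_2}q+R-r_\flat .
\end{equation}
\end{lem}

\begin{proof}
{\bf 1.} {\it A truncated problem.} Fix $\psi_1\in(\psi_0,\pi/2)$ and
$R'\in(r_m,R)$. Replace $f$ in \eqref{sys} by a smooth function $f_1(r,A)$
that has compact support in $\{|A|<\pi/2\}$ and equals $f$ near
$[r_\flat,R']\times[0,\psi_1]$. For small $\eps$ the states in Lemmas
\ref{shock} and \ref{PM} have $r_\flat\le r\le r_m$ and $0<A<\psi_0$, so they
are not affected.

Solve the Cauchy problems in the two triangles, and then the Goursat problems
in the rectangles, in increasing order of $a+b$ at the lower left corner. The
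functions $r_a$ and $r_b$ satisfy linear homogeneous equations along vertical
and horizontal lines, respectively, so they stay positive. Moreover,
\[
|\hp_-\ln r_a|=|\hp_+\ln r_b|\le\max_A|f_1(r,A)\tan A|,
\]
and the right side is integrable in $r$. Thus $r_a$ and $r_b$ lie between two
positive constants, and $r,\alpha,\beta$ are bounded on bounded sets. The
solution therefore exists on all of $Q$, and it is symmetric by uniqueness.
On a common edge of two cells, $r$ and one angle are passed on as data. The
other angle solves the same ordinary differential equation on both sides,
with the same initial value; at $(2,2)$ this uses
$\alpha(r_m)=\beta(r_m)$. So the solution is continuous.

Every point of $Q$ can be reached from $\Lambda_2\cup\Lambda_2^*$ by moving
up along $\Lambda_1$ or $\Lambda_3^*$, if necessary, and then to the right.
We call this route the \emph{path} of the point. Along it $r$ increases at a
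rate bounded below. Hence $r\ge r_\flat$, and the sets $\{r\le s\}$ are
compact.

\smallskip\noindent
{\bf 2.} {\it The estimates.} Suppose that $s\le R'$ and that $0<A<\psi_1$ on
$K=\{r\le s\}$, so that \eqref{sys} holds on $K$. We prove \eqref{est} on
$K$.

The left ends of horizontal sections lie on
$\Lambda_1\cup\Lambda_2\cup\Lambda_3^*\cup\Lambda_2^*$. By Lemmas
\ref{shock} and \ref{PM}, the data there satisfy
\[
\min\{\theta,A_d\}-o(1)\le\alpha\le\theta+2\sigma_*+o(1)
\qquad\text{as }\eps\to0 .
\]
By \eqref{psi0} and the monotonicity of $\psi$ and $\psi-2\bar A$, these data
lie in $[2\bar A-\psi,\psi]$ once $\eps$ is small, independently of $R'$. The
same is true of $\beta$ at the lower ends of vertical sections. Now
\[
f=\frac{2\tan A}{c}\,(\cos^2A-\cos^2\bar A)=\kappa\,(2\bar A-\alpha-\beta)
\]
with $\kappa\ge0$ bounded on $K$. So $y_-=\psi-\alpha$ and
$y_+=\beta+\psi-2\bar A$ satisfy $\hp_\pm y_\mp\ge\kappa(y_\pm-y_\mp)$.
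Lemma \ref{comp} and symmetry give the bounds on $\alpha$ and $\beta$.

By \eqref{Zdata} and symmetry, $Z_-\ge0$ at the left ends and $Z_+\ge0$ at
the lower ends. Since $k>0$, Lemma \ref{comp} applies to \eqref{dZ} and gives
$Z_\pm\ge0$. Then $\hp_\pm q\le1$ by \eqref{dq}, and integration along paths
gives $q\le C_0$.

\smallskip\noindent
{\bf 3.} {\it Removal of the truncation.} Suppose that $0<A<\psi_1$ fails
somewhere in $\{r\le R'\}$, and take such a point with the least value of
$r$. It is not on $\Lambda_2\cup\Lambda_2^*$. Step 2 applies to the earlier
points of its path. In the limit we get $A\ge0$, $\sin A\ge c/C_0>0$ and
$A\le\psi_0$, a contradiction. Thus \eqref{sys} and \eqref{est} hold on
$\{r\le R'\}$. By uniqueness, the solutions for $R'<R''$ have the same set
$\{r\le R'\}$ and agree on it. We take $\Omega$ to be the union of these sets
as $R'\to R$.
\end{proof}

\begin{lem}\label{strict}
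We have $Z_\pm>0$ at all points of $\Omega$ outside
$\Lambda_2\cup\Lambda_3\cup\Lambda_3^*\cup\Lambda_2^*$.
\end{lem}

\begin{proof}
Suppose that $Z_-=0$ at such a point. By \eqref{Zdata} the point is not on
$\Lambda_1$. Since $Z_\pm\ge0$ and $k>0$, equation \eqref{dZ} forces
$Z_-=Z_+=0$ on the horizontal segment to its left. In the same way it then
forces $Z_+=Z_-=0$ on all vertical segments below that segment. Some of these
end in the interior of $\Lambda_2$, $\Lambda_2^*$ or $\Lambda_1^*$. This
contradicts \eqref{Zdata}. The case of $Z_+$ is symmetric.
\end{proof}

\subsection{The vacuum boundary}
Fix $r_1\in(r_m,R)$ such that $k\ge1$ for $r\ge r_1$.

\begin{lem}\label{decay}
We have $q\to0$ uniformly on $\Omega$ as $r\to R$.
\end{lem}

\begin{proof}
By Lemma \ref{strict} and compactness there is $z\in(0,1/C_0)$ such that
$Z_\pm\ge z$ on $\{r=r_1\}$. On $\Lambda_1\cap\{r\ge r_1\}$ we have
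$Z_-=c^{-1}k\tan A\ge1/q\ge z$, and likewise for $Z_+$ on $\Lambda_1^*$. For
$r\ge r_1$ the last coefficient in \eqref{dZ} is nonnegative. So Lemma
\ref{comp} applies to $Z_\pm-z$ on $\{r_1\le r\le s\}$ for each $s<R$, and
gives $Z_\pm\ge z$. With $z_1=\frac12z\cos\psi_0$, \eqref{dq} now yields
\[
\hp_\pm q\le1-\frac{z_1q^2}{c}\qquad\text{for }r\ge r_1 .
\]
Let $0<d<R-r_1$, and suppose that $q\ge2d$ at a point where $r>R-d$. Then
$q\ge d$ on the part of its path where $r\ge R-d$. We integrate over this
part and use $\dd r/c=\dd\ln\tau$ to get
\[
0<q\le C_0+d-z_1d^2\ln\frac{\tau(r)}{\tau(R-d)} .
\]
This bounds $\tau$ at the point by a constant that depends on $d$ but not on
the point. Hence $q<2d$ whenever $r$ is close enough to $R$.
\end{proof}

By \eqref{est} we have $|\alpha|,|\beta|\le\psi_0<\pi/2$, and therefore
\begin{equation}\label{vsign}
v_a=r_a\cos\beta>0,\qquad v_b=-r_b\cos\alpha<0 .
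\end{equation}
As we follow $\partial Q\cap\Omega$ from $\Lambda_1$ to $\Lambda_1^*$, the
function $v$ thus increases strictly from $-v_\infty$ to
$v_\infty:=\omega(\infty)\cos\theta$. Let $r_\partial(v)$ and
$\xi_\partial(v)$ be the values of $r$ and $\xi$ along this boundary.

By \eqref{vsign}, the level sets of $v$ are locally curves on which $a$, $b$
and $r$ increase strictly together. Since the sets $\{r\le s\}$ are compact,
each such curve can be followed backward to $\partial Q$ and forward until
$r\to R$. So there is exactly one curve for each value of $v$. The Jacobian
$r_av_b-r_bv_a$ is negative. Hence $(r,v)$ are global, piecewise smooth
coordinates on $\Omega$. In these coordinates the closure of $\Omega$ is
\[
\overline\Omega=\{|v|\le v_\infty,\ r_\partial(v)\le r\le R\}.
\]

\begin{lem}\label{vacuum}
The functions $w$, $\rho$ and $X$ extend continuously to $\overline\Omega$.
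On $r=R$ we have $\rho=0$ and $X=w=(\mathcal V(v),v)$, where $\mathcal V$ has
Lipschitz constant at most $\sqrt{(\gamma+1)/(3-\gamma)}$.
\end{lem}

\begin{proof}
By (A1) we have
$\bar A\ge A_\infty:=\arctan\sqrt{(3-\gamma)/(\gamma+1)}$ for $r\ge0$. So
\eqref{est} gives $|\sigma|\le\psi_0-A_\infty<\frac\pi2-A_\infty$ there. The
first identity of \eqref{bern} reads
\[
\dd u=\frac{\sin A}{\cos\sigma}\,\dd r-\tan\sigma\,\dd v .
\]
Thus $u$ is Lipschitz on $\Omega\cap\{r\ge r_1\}$, which is a trapezoid in the
$(r,v)$-plane, and $|u_v|\le\cot A_\infty$. So $u$ extends to $r=R$, and we
put $\mathcal V(v)=u(R,v)$. Finally, $X-w\to0$ uniformly by Lemma
\ref{decay}.
\end{proof}

On $\Lambda_1$ we have \eqref{fan}, and $X$ moves in the $C_-$ direction. By
Lemma \ref{vacuum} it tends to $\omega(\infty)n_1=\mathrm E$. Hence the image
of $\Lambda_1\cap\Omega$ is the characteristic $\mathrm{BE}$, and \eqref{BC}
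holds on it. The same is true of $\Lambda_1^*$ and $\mathrm{DF}$. The graph
$\xi=\mathcal V(\eta)$, $|\eta|\le v_\infty$, joins $\mathrm E$ to
$\mathrm F$.

\subsection{Global solution in the self-similar plane}

\begin{lem}\label{inj}
The map $X$ is one-to-one on $\overline\Omega$, except that it collapses
$\Lambda_3\cup\Lambda_3^*$ to $\mathrm G$. Its image meets $\Sigma_1$ only
along the two shocks.
\end{lem}

\begin{proof}
In the interior of $\Omega$, \eqref{dX} and Lemma \ref{strict} give
\[
\xi_a>0,\qquad \xi_b>0,\qquad \eta_a=\xi_a\tan\alpha,\qquad
\eta_b=-\xi_b\tan\beta .
\]
So $\xi$ increases strictly along each level curve of $v$. Hence $(\xi,v)$
maps the compact set $\overline\Omega$ homeomorphically onto
$\{|v|\le v_\infty,\ \xi_\partial(v)\le\xi\le\mathcal V(v)\}$. Regard $\eta$
as a function of $(\xi,v)$, and extend it by $\eta=v$ for
$\xi\ge\mathcal V(v)$. By Lemma \ref{vacuum} the extension is continuous on
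$\{\xi\ge\xi_\partial(v)\}$.

Fix $\xi$, and let $J$ be a closed interval in whose interior
$\xi_\partial(v)<\xi$. We claim that $\eta(\xi,\cdot)$ increases strictly on
$J$. Along a level curve of $\xi$ in the interior of $\Omega$, the
differential $\dd v$ has the sign of $\dd a$ by \eqref{vsign}, and so does
\[
\dd\eta=(\tan\alpha+\tan\beta)\,\xi_a\,\dd a
=\frac{\sin2A}{\cos\alpha\cos\beta}\,\xi_a\,\dd a .
\]
Thus $\eta$ increases strictly on the closure of each component of
$\{v\in J:\xi<\mathcal V(v)\}$. On the rest of $J$, which is a closed set,
$\eta=v$. Given $v_1<v_2$ in $J$, we compare them with the first and last
points of this closed set in $[v_1,v_2]$, if there are any. This proves the
claim.

The function $\xi_\partial$ is even. On $[-v_\infty,0]$ it decreases strictly
to $\xi_{\mathrm B}$ along $\Lambda_1$, increases strictly to
$\xi_{\mathrm G}$ along $\Lambda_2$, and is constant along $\Lambda_3$. In
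particular $\xi\ge\xi_{\mathrm B}$ on $\overline\Omega$. If
$\xi>\xi_{\mathrm G}$, then $\{v:\xi_\partial(v)\le\xi\}$ is a single interval
$J$, and the claim gives injectivity. If
$\xi_{\mathrm B}\le\xi\le\xi_{\mathrm G}$, remove from this set the interior of
the interval corresponding to $\Lambda_3\cup\Lambda_3^*$. Two symmetric
intervals $J$ remain, possibly reduced to points. The upper end of the lower
interval corresponds to the point $(\xi,-Y(\xi))$ of the shock. So
$\eta\le-Y(\xi)$ on the lower interval and $\eta\ge Y(\xi)$ on the upper one,
with equality only on the shocks. Since $Y>0$ on
$[\xi_{\mathrm B},\xi_{\mathrm G})$, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $\overline\Omega$ is a closed topological disc, and it remains one
when the boundary arc $\Lambda_3\cup\Lambda_3^*$ is collapsed to a point. By
Lemma \ref{inj}, $X$ maps this disc homeomorphically onto the closed Jordan
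region $\Sigma_2$ bounded by $\mathrm{EB}$, $\mathrm{BG}$, $\mathrm{GD}$,
$\mathrm{DF}$ and the graph of $\mathcal V$. Since $\Sigma_1$ and $\Sigma_2$
meet only along the shocks, their union is the region $\Sigma$.

On $\Sigma_1$ take the solution of Lemma \ref{front}, and on
$\Sigma_2\setminus\{\mathrm G\}$ take $(w,\rho)\circ X^{-1}$. The latter is
bounded and continuous. By Lemma \ref{strict} and Proposition \ref{flow}, it
solves \eqref{SE} classically in the image of the interior of each cell. By
Lemma \ref{shock}, the two pieces satisfy \eqref{RH} and \eqref{entropy} along
$\mathrm{BG}$ and $\mathrm{DG}$. The boundary conditions \eqref{BC} were
verified in Lemma \ref{front} and after Lemma \ref{vacuum}. The density
vanishes exactly where $r=R$, that is, on $\mathrm{EF}$. Lemma \ref{vacuum}
gives the Lipschitz bound, which is unchanged when the half-turn is undone.
\end{proof}

\section{Concluding remarks}
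The singularities described in \cite{Lai3} appear here as zeros of $Z_\pm$ on
$\partial Q$. On $\Lambda_2$ we have $Z_-=0$. So the $C_+$ characteristics
leave the shock tangentially, and by \eqref{grad} the velocity gradient is
unbounded behind it. On $\Lambda_3$ we have $Z_+=0$, and a whole family of
$C_-$ characteristics issues from $\mathrm G$. In both cases the unknowns of
\eqref{sys} remain smooth, which is why no separate local construction is
needed.

The paper \cite{Lai3} also contains results that are not part of its main
theorem. It argues that a smooth shock from $\mathrm B$ cannot be transonic,
pre-sonic or double-sonic, and it derives uniform bounds on the gradient and
on the Mach angle near the vacuum. We have neither used nor reproved them.

\begin{thebibliography}{99}

\bibitem{CZ} {\sc X. Chen and Y. X. Zheng}, {\em The interaction of
rarefaction waves of the two-dimensional Euler equations}, Indiana Univ.
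Math. J., 59 (2010) 231--256.

\bibitem{CF} {\sc R. Courant and K. O. Friedrichs}, {\em Supersonic flow and
shock waves}, Interscience, New York, 1948.

\bibitem{CH} {\sc R. Courant and D. Hilbert}, {\em Methods of mathematical
physics, Vol. II}, Interscience, New York, 1962.

\bibitem{Lai1} {\sc G. Lai}, {\em On the expansion of a wedge of van der
Waals gas into a vacuum}, J. Differential Equations, 259 (2015) 1181--1202.

\bibitem{Lai2} {\sc G. Lai}, {\em On the expansion of a wedge of van der
Waals gas into a vacuum II}, J. Differential Equations, 260 (2016)
3538--3575.

\bibitem{Lai6} {\sc G. Lai}, {\em Interactions of rarefaction waves and
rarefaction shocks of the two-dimensional compressible Euler equations with
general equation of state}, J. Dynam. Differential Equations, 35 (2023)
381--419.

\bibitem{Lai3} {\sc G. Lai}, {\em On the expansion of a wedge of van der
Waals gas into vacuum III: interaction of fan-shock-fan composite waves},
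arXiv:2505.09072.

\bibitem{Lai7} {\sc G. Lai}, {\em Oblique wave interactions in 2D steady
supersonic flows of Bethe-Zel'dovich-Thompson fluids}, arXiv:2602.14144.

\bibitem{LS} {\sc G. Lai and W. C. Sheng}, {\em Wave interactions for the
two-dimensional self-similar Euler equations of nonconvex gases},
arXiv:2611.31980.

\bibitem{Levine} {\sc L. E. Levine}, {\em The expansion of a wedge of gas
into a vacuum}, Proc. Cambridge Philos. Soc., 64 (1968) 1151--1163.

\bibitem{Li} {\sc J. Q. Li}, {\em On the two-dimensional gas expansion for
compressible Euler equations}, SIAM J. Appl. Math., 62 (2002) 831--852.

\bibitem{LYZ} {\sc J. Q. Li, Z. C. Yang and Y. X. Zheng}, {\em
Characteristic decompositions and interactions of rarefaction waves of 2-D
Euler equations}, J. Differential Equations, 250 (2011) 782--798.

\bibitem{LZZ} {\sc J. Q. Li, T. Zhang and Y. X. Zheng}, {\em Simple waves and
a characteristic decomposition of the two dimensional compressible Euler
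equations}, Comm. Math. Phys., 267 (2006) 1--12.

\bibitem{LZ} {\sc J. Q. Li and Y. X. Zheng}, {\em Interaction of rarefaction
waves of the two-dimensional self-similar Euler equations}, Arch. Ration.
Mech. Anal., 193 (2009) 623--657.

\bibitem{Liu} {\sc T. P. Liu}, {\em The Riemann problem for general
$2\times2$ conservation laws}, Trans. Amer. Math. Soc., 199 (1974) 89--112.

\bibitem{Suc} {\sc V. A. Suchkov}, {\em Flow into a vacuum along an oblique
wall}, J. Appl. Math. Mech., 27 (1963) 1132--1134.

\bibitem{Wen} {\sc B. Wendroff}, {\em The Riemann problem for materials with
nonconvex equations of state I: Isentropic flow}, J. Math. Anal. Appl., 38
(1972) 454--466.

\end{thebibliography}
\end{document}
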